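\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\RP{\mathbb{R}\mathrm{P}}
\def\conn{\mathbin{\#}}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\title{Spineless 4-manifolds in rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Levine and Lidman that infinitely many smooth, compact $4$-manifolds have the homotopy type of $S^2$ but no piecewise-linear spine. The examples are built from three rational curves in a blow-up of $\CP^1\times\CP^1$. The only deep ingredient is the adjunction inequality for closed rational surfaces.
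\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, compact $4$-manifold with the homotopy type of $S^2$. A \emph{spine} of $X$ is a piecewise-linear (PL) embedding $S^2\to X$, locally flat or not, that is a homotopy equivalence. If there is none, $X$ is \emph{spineless}.

This note gives a new proof of the following result.

\begin{theorem}[Levine--Lidman \cite{LL}]\label{thm:spineless}
Among the smooth, compact $4$-manifolds with the homotopy type of $S^2$, infinitely many are spineless.
\end{theorem}

The analogous problem for simply-connected manifolds of higher dimension was solved by Cappell and Shaneson \cite{CS}, who showed that codimension-$2$ spines always exist there. Matsumoto \cite{Matsumoto} found a $4$-manifold with the homotopy type of a torus and no spine, and the case of $S^2$ became Problem 4.25 of \cite{Kirby}. Levine and Lidman settled it with Heegaard Floer homology, combining the surgery formula of Ni and Wu \cite{NiWu} with the $d$ invariants of circle bundles over $\RP^2$ and the topology of Brieskorn spheres. Another example detected by Floer homology appears in \cite{LLP}.

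The argument closest to ours is due to Hayden and Piccirillo \cite{HP}. They observed that if $X$ embeds in $S^4$, or in a connected sum of copies of $\CP^2$, then a spine produces a smooth sphere in $X$, or in a blow-up of $X$. They use Legendrian handle diagrams to find such manifolds with Stein structures, and exclude the sphere by the adjunction inequality for Stein domains \cite{LM}. That inequality is in turn obtained by embedding the domain in a closed K\"ahler surface and applying Seiberg--Witten theory there.

Our proof has two steps. Section \ref{sec:obstruction} gives an obstruction for a manifold that embeds in a K\"ahler surface and whose mirror image embeds in a connected sum of copies of $\overline{\CP}{}^2$. Section \ref{sec:construction} constructs a manifold $X_{p,q}$ that is obstructed in this way, for each pair of coprime integers $p,q\ge2$. From \cite{HP} we take the idea of removing the singularities by means of a second embedding, and from \cite{LL} the recipe of attaching a $2$-handle to a thickened, punctured $3$-manifold. What is new is the choice of examples. Each one sits next to its own mirror image in a rational surface, so both embeddings can be read off from the definition, and only a few intersection numbers remain to be computed. No Floer homology, Stein or contact geometry, or Kirby calculus is needed. Gauge theory enters once, through the inequality \eqref{eq:adjunction}.

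\section{Obstruction}\label{sec:obstruction}

We use the following \emph{adjunction inequality} of Li and Liu \cite[Theorem E]{LiLiu} (see also \cite[(3.2)]{LiLi}), which extends the Thom conjecture proved by Kronheimer and Mrowka \cite{KM}. Let $Z$ be a closed K\"ahler surface with $b_2^+(Z)=1$, K\"ahler class $\omega_Z$ and canonical class $K_Z$. If a class $\beta\in H_2(Z)$ with $\beta\cdot\beta\ge0$ and $\omega_Z\cdot\beta>0$ is represented by a smoothly embedded, closed, connected, oriented surface of genus $h$, then
\begin{equation}\label{eq:adjunction}
2h-2\ \ge\ \beta\cdot\beta+K_Z\cdot\beta .
\end{equation}
We will need this only for blow-ups of $\CP^1\times\CP^1$.

\begin{convention}
Homology has integer coefficients, manifolds are connected, and embeddings of $4$-manifolds are smooth. A \emph{PL surface} is a PL embedded, closed, connected, oriented surface, which need not be locally flat. We write $N_r$ for the connected sum of $r$ copies of $\overline{\CP}{}^2$, and $E_1,\dots,E_r$ for the standard basis of $H_2(N_r)$, represented by disjoint spheres of square $-1$.
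\end{convention}

\begin{theorem}\label{thm:obstruction}
Let $X$ be a smooth, compact, oriented $4$-manifold, and let $\alpha\in H_2(X)$. Suppose we are given
\begin{itemize}
\item an orientation-preserving embedding $i\colon X\to M$ in a closed K\"ahler surface with $b_2^+(M)=1$ and $\omega_M\cdot i_*\alpha>0$, and
\item an orientation-reversing embedding $j\colon X\to N_r$, with $j_*\alpha=\sum_k s_kE_k$.
\end{itemize}
If $\alpha$ is represented by a PL surface of genus $g$, then
\begin{equation}\label{eq:obstruction}
4g-2\ \ge\ K_M\cdot i_*\alpha+\sum_k s_k .
\end{equation}
\end{theorem}

The point is that the singularities of the two copies of the surface cancel. The next lemma, which makes this precise, is a form of the trace embedding lemma; see \cite{FM,HP}.

\begin{lemma}\label{lemma:double}
Under these hypotheses, the class $i_*\alpha-j_*\alpha\in H_2(M\conn N_r)$ is represented by a smoothly embedded, connected surface of genus $2g$.
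\end{lemma}

\begin{proof}
Let $S$ be the PL surface, pushed into the interior of $X$. As is standard, we may take $S$ to be smooth except at finitely many points, where it is the cone on a knot. Choose an arc in $S$ through these points. A regular neighborhood of the arc is a $4$-ball $B$ that meets $S$ in a disk. Thus $S_0=S\smallsetminus\Int B$ is a smooth surface of genus $g$ bounded by a knot in $\partial B$, and we may assume that it is a product in a collar of $\partial B$.

Glue $M\smallsetminus\Int i(B)$ to $N_r\smallsetminus\Int j(B)$ by identifying $i(x)$ with $j(x)$ for $x\in\partial B$. Since $j\circ i^{-1}$ reverses orientation, the result is the oriented connected sum $M\conn N_r$. The surfaces $i(S_0)$ and $-j(S_0)$ fit together to form a smooth, closed, oriented surface of genus $2g$. Its components in $H_2(M)\oplus H_2(N_r)$ are $i_*\alpha$ and $-j_*\alpha$.
\end{proof}

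\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Identify $M\conn N_r$ with the blow-up $Z$ of $M$ at $r$ points, so that the $E_k$ are the classes of the exceptional curves. Put $\beta=i_*\alpha-j_*\alpha$. Because $j$ reverses orientation,
\[
\beta\cdot\beta=\alpha\cdot\alpha-\alpha\cdot\alpha=0 .
\]
For small $\varepsilon>0$, the class $\omega_Z=\omega_M-\varepsilon\sum_kE_k$ is K\"ahler, and $\omega_Z\cdot\beta>0$ since $\omega_M\cdot i_*\alpha>0$. Finally, $K_Z=K_M+\sum_kE_k$, so $K_Z\cdot\beta$ is the right-hand side of \eqref{eq:obstruction}. Now apply \eqref{eq:adjunction} to the surface given by Lemma \ref{lemma:double}.
\end{proof}

\section{Construction}\label{sec:construction}

Fix coprime integers $p,q\ge2$. Let $M$ be the blow-up of $\CP^1\times\CP^1$ at $p$ distinct points of $\CP^1\times\{0\}$ and $q$ distinct points of $\CP^1\times\{\infty\}$. It is a K\"ahler surface with $b_2^+=1$. Let $C_1$ and $C_2$ be the proper transforms of these two lines, and let $F$ be a line $\{z\}\times\CP^1$ that misses the blown-up points. The curves $C_1$ and $C_2$ are disjoint, and $F$ meets each of them once, transversely and positively. All three are smooth rational curves, so the adjunction formula gives the second row of
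\begin{equation}\label{eq:numbers}
\begin{aligned}
C_1\cdot C_1&=-p, &\quad C_2\cdot C_2&=-q, &\quad F\cdot F&=0,\\
K_M\cdot C_1&=p-2, & K_M\cdot C_2&=q-2, & K_M\cdot F&=-2 .
\end{aligned}
\end{equation}

Take disjoint tubular neighborhoods of $C_1$ and $C_2$, each meeting $F$ in one fiber, and join them by a $1$-handle that thickens an arc in $F$. The result $V\subset M$ is the boundary connected sum of the disk bundles over $S^2$ with Euler numbers $-p$ and $-q$. Its boundary $Y$ is a connected sum of two lens spaces, with
\[
\pi_1(Y)=\langle x,y\mid x^p=y^q=1\rangle,
\]
where $x$ and $y$ are the circle fibers. The intersection $F\cap V$ consists of two disk fibers joined by a band. Hence $Y$ cuts $F$ into two disks, along a single circle $\gamma$ that represents $xy$. Since $F\cdot F=0$, the two disks induce the same framing on $\gamma$.

Let $Y^\circ$ be the complement in $Y$ of a small open ball away from $\gamma$. Define $X=X_{p,q}$ by attaching a $2$-handle to $Y^\circ\times[0,1]$ along $\gamma\times\{1\}$, with the framing just described. On either side of $Y$, a collar of $Y^\circ$ together with a tubular neighborhood of the disk on that side is a copy of $X$. So we have two embeddings
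\[
i\colon X\to M\smallsetminus\Int V \qquad\text{and}\qquad i'\colon X\to V,
\]
both of which restrict to the inclusion on $Y^\circ=Y^\circ\times\{0\}$. Orient $X$ so that $i$ preserves orientation. Then $i'$ reverses it, since its image lies on the other side of $Y$.

Let $D\subset X$ be the core of the $2$-handle, extended by $\gamma\times[0,1]$. We orient it so that $i(D)-i'(D)=F$ as cycles in $M$.

\begin{proposition}\label{prop:sphere}
The manifold $X$ has the homotopy type of $S^2$. The group $H_2(X)$ is generated by a class $\alpha=[pq\,D+c]$, where $c$ is a $2$-chain in $Y^\circ$.
\end{proposition}

\begin{proof}
The manifold $X$ deformation retracts to $Y^\circ\cup_\gamma D$. Thus
\[
\pi_1(X)=\langle x,y\mid x^p=y^q=xy=1\rangle,
\]
which is trivial because $p$ and $q$ are coprime. We have $H_k(Y^\circ)=0$ for $k\ge2$, and $\gamma$ has order $pq$ in $H_1(Y^\circ)=\Z/p\oplus\Z/q$. By the exact sequence of the pair, $H_k(X)=0$ for $k\ge3$, and $H_2(X)$ maps isomorphically onto the multiples of $pq[D]$ in $H_2(X,Y^\circ)=\Z[D]$. The Hurewicz and Whitehead theorems now show that $X\simeq S^2$.
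\end{proof}

\begin{lemma}\label{lemma:classes}
We have $i'_*\alpha=qC_1+pC_2$ in $H_2(V)$ and $i_*\alpha=pqF+qC_1+pC_2$ in $H_2(M)$.
\end{lemma}

\begin{proof}
Since $C_1$ and $C_2$ generate $H_2(V)$, we can write $i'_*\alpha=aC_1+bC_2$. The embeddings $i$ and $i'$ agree on $c$, so $i_*\alpha-i'_*\alpha=pqF$ in $H_2(M)$. That is,
\[
i_*\alpha=pqF+aC_1+bC_2 .
\]
The image of $i$ misses $C_1$ and $C_2$. Intersecting with these curves gives $0=pq-ap$ and $0=pq-bq$, so $a=q$ and $b=p$.
\end{proof}

In particular, $\alpha\cdot\alpha=i_*\alpha\cdot pqF=pq(p+q)$, so the manifolds $X_{p,q}$ fall into infinitely many homeomorphism types. A spine of $X_{p,q}$, suitably oriented, would be a PL surface of genus $0$ representing $\alpha$. Theorem \ref{thm:spineless} is therefore a consequence of the next proposition.

\begin{proposition}\label{prop:genus}
Every PL surface in $X_{p,q}$ that represents $\alpha$ has genus at least $\frac12(p-1)(q-1)$, which is positive.
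\end{proposition}

\begin{proof}
In $N_{p+q}$, tube the standard spheres together to form two disjoint smooth spheres in the classes
\[
C_1'=E_1+\dots+E_p \qquad\text{and}\qquad C_2'=E_{p+1}+\dots+E_{p+q}.
\]
Their squares are $-p$ and $-q$, so their tubular neighborhoods, joined along an arc, form a copy of $V$. This gives an orientation-preserving embedding $\psi\colon V\to N_{p+q}$ with $\psi_*C_1=C_1'$ and $\psi_*C_2=C_2'$. The embedding $j=\psi\circ i'$ reverses orientation, and $j_*\alpha=qC_1'+pC_2'$ by Lemma \ref{lemma:classes}. The coefficients of this class in the basis $E_k$ add up to $2pq$.

By the same lemma, $i_*\alpha$ is a positive combination of complex curves, so $\omega_M\cdot i_*\alpha>0$. From \eqref{eq:numbers} we get
\[
K_M\cdot i_*\alpha=-2pq+q(p-2)+p(q-2)=-2(p+q).
\]
If $\alpha$ is represented by a PL surface of genus $g$, then Theorem \ref{thm:obstruction} gives
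\[
4g-2\ \ge\ 2pq-2(p+q),
\]
which says that $2g\ge(p-1)(q-1)$.
\end{proof}

\begin{remark}
The assumption $p,q\ge2$ cannot be dropped. If $p=1$, then $Y$ is a lens space and $\gamma$ is the core of a Heegaard solid torus, so the $2$-handle cancels the only $1$-handle of $Y^\circ\times[0,1]$. Thus $X_{1,q}$ is the trace of a surgery on a knot in $S^3$, and it has a spine.
\end{remark}

\begin{remark}
Surgery on $\gamma$ turns $Y$ into the boundary of the linear plumbing with weights $(-p,0,-q)$, which is a lens space of order $p+q$. Hence $\partial X_{p,q}$ is a connected sum of three lens spaces, of orders $p$, $q$ and $p+q$. Cobordisms of this kind, between a lens space and a sum of two others, are well known in other contexts; compare the pants cobordisms of \cite{EMPR}.
\end{remark}

\end{document}
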